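# Growth laws for elliptic particles with two-body interactions: sharp bounds on branch elongation in a model of angiogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elliptic particle model of angiogenesis introduced by Hayashi, Yura, Mada, Kurihara and Tokihiro. Their simulations fit the reach of a pattern to a power law $t^\alpha$ whose exponent depends on oblateness and contact rotation. We prove growth laws valid for every oblateness and every rotation rule. In the original discrete model with constant supply, $\alpha=1/2$ unless cells pile up polynomially, and $\alpha\le 2/3$ unless their speeds grow polynomially. In the overdamped model no such condition is needed. A straight chain has reach $\Lambda(t)+O(t^{5/8})$, where $\Lambda(t)\propto t^{2/3}$ with an identified constant, and no planar pattern exceeds $\frac32\Lambda(t)+O(t^{1/2})$. With weak attraction, every pattern reaches at least $ct^{1/2}$.

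## 1 Introduction

In sprouting angiogenesis, endothelial cells (ECs) leave an existing vessel and build new branches. Live imaging shows that they overtake one another while a branch elongates [2,3]. A basic question for a cell-based model is how fast this disordered motion can extend a branch.

Matsuya and coworkers described ECs in one dimension by deterministic two-body forces [4,5]. Palachanis, Szabó and Merks obtained networks from elongated ellipses in a stochastic model [6]. Hayashi et al. [1] introduced a deterministic planar model with contact rotation, later extended to three dimensions [7]. They fitted the reach to $t^\alpha$ over $2500\le t\le5000$. Round cells gave $\alpha\approx0.5$–$0.55$, and for elongated cells $\alpha$ was largest at moderate rotation. These findings are numerical, and we know of no proved growth law for the model.

Several earlier ideas enter our analysis. A power law for the one-dimensional model was reported in [5]. As we recall it, the exponent there is $2/3$, supported by simulations and a scaling argument, so we do not claim this value as new in one dimension. The passage from short-range repulsion to the porous medium equation goes back to Oelschläger [8]; see also [9]. One-dimensional rates were obtained from a variational inequality in [10], and support bounds for a Lagrangian particle scheme in [11]. Those works use a gradient structure, which orientation-dependent planar forces do not provide. Our substitute is related to the mass movement problem of Paterson et al. [12]: local moves that preserve the centre of mass spread mass slowly.

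In this paper we bound the reach of every trajectory of the discrete model (Theorem 1). For the overdamped model we prove a universal $t^{2/3}$ bound (Theorem 2), the exact growth law of a straight chain (Theorem 3), and a $t^{1/2}$ lower bound (Theorem 4). We also show that the $2/3$ bound is sharp in the discrete model itself. No simulations are used.

## 2 Elliptic particles with reciprocal two-body forces

### 2.1 Collision of two cells

Cell $i$ is an ellipse with centre $\mathbf r_i$, inclination $\psi_i$ and semi-axes $a\ge b$. We take $ab=1$, so the oblateness $f=1-b/a$ satisfies $a^2=1/(1-f)$. In its own frame, a cell has sampling points $(a\cos\theta_k,b\sin\theta_k)$ with $\theta_k=2\pi k/D$. We assume $4\mid D$.

Two cells collide if a sampling point of one lies inside the other. This is a symmetric relation. Requiring the condition in both directions would not change our results.

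**Lemma 1.** *Cells whose centres are at a distance in $(0,\delta)$ collide, where $\delta=2ab^2/(a^2+b^2)$. If $f=0.2$ and $D=16$, they collide at every distance in $(0,1.5a]$.*

*Proof.* Write the interior of cell $j$ as $q(\mathbf x):=(\mathbf x-\mathbf r_j)\cdot A(\mathbf x-\mathbf r_j)-1<0$. Put $\mathbf d=\mathbf r_i-\mathbf r_j$ and $\omega=\psi_i-\psi_j$, and let $\mathbf m,\mathbf n$ be the unit axes of cell $i$. The smaller values of $q$ at $\mathbf r_i\pm a\mathbf m$ and at $\mathbf r_i\pm b\mathbf n$ are
$$q_1=\mathbf d\cdot A\mathbf d-2a|A\mathbf d\cdot\mathbf m|+(a^2/b^2-1)\sin^2\omega,$$
$$q_2=\mathbf d\cdot A\mathbf d-2b|A\mathbf d\cdot\mathbf n|-(1-b^2/a^2)\sin^2\omega .$$
Hence
$$(b^2/a^2)q_1+q_2\le|A\mathbf d|\,\{(1+b^2/a^2)|\mathbf d|-2b^2/a\},$$
which is negative for $0<|\mathbf d|<\delta$.

For $f=0.2$, measure lengths in units of $a$. Then $\delta>0.78$, so it remains to treat $d=|\mathbf d|\in[0.78,1.5]$. The polar angle on an ellipse changes at most $a/b$ times as fast as $\theta$. Thus cell $i$ has a sampling point at a radius $p\in[0.8,1]$ whose direction is within $1.25\pi/16$ of that of $\mathbf r_j$. Its squared distance from $\mathbf r_j$ is at most $p^2+d^2-1.938pd$. This is convex in each variable and below $0.57<b^2$ at the four corners of the range. So the point lies in cell $j$. ∎

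### 2.2 The discrete and overdamped dynamics

The model of [1], with a free boundary and $0<\gamma\le1$, is
$$\mathbf r_i^{t+1}=\mathbf r_i^t+\mathbf v_i^t,\qquad
\mathbf v_i^{t+1}=(1-\gamma)\mathbf v_i^t+\sum_{j\ne i}\mathbf F_{ij}^t,\qquad
\psi_i^{t+1}=\psi_i^t-f_p{\sum_k}'\sin2\theta_k. \tag{1}$$
The primed sum runs over the sampling points of cell $i$ inside other cells. Let $\mathbf e_{ij}$ be the unit vector along $\mathbf r_i-\mathbf r_j$, taken to be zero if the centres coincide. Then $\mathbf F_{ij}=f_r\mathbf e_{ij}$ for colliding cells, $\mathbf F_{ij}=-f_a\mathbf e_{ij}$ for other cells within distance $R_a$, and $\mathbf F_{ij}=0$ otherwise. Put
$$R=\max(2a,R_a),\qquad \mu=\max(f_r,f_a)/\gamma .$$
The reference values in [1] have $D=16$, $R_a=1.5a$ and $f_a<f_r$. Thus $R=2a$ and $\mu=f_r/\gamma$. By Lemma 1, the round cells of [1] never attract one another.

We also study (1) in continuous time without inertia. An **overdamped motion** consists of absolutely continuous paths, with distinct centres at almost every time, such that
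$$\gamma\dot{\mathbf r}_i=\sum_{j\ne i}f_{ij}(t)\,\mathbf e_{ij},\qquad -f_a\le f_{ij}=f_{ji}\le f_r. \tag{2}$$
Here $f_{ij}$ is measurable, vanishes at distances above $R$, and equals $f_r$ at distances below $\delta$. By Lemma 1, this class contains the overdamped solutions for every rotation rule. It also allows the intermediate forces that occur when cells slide along a contact threshold.

### 2.3 The settings and observables

Cells may enter at any time. On entry we require $|\mathbf r_i|\le L_0$. In (1) we also require $|\mathbf r_i+\mathbf v_i/\gamma|\le L_0$ and $|\mathbf v_i|\le V_0$. **Constant supply** means that the $n$-th cell enters at time $n\tau$, so $N_t=\lfloor t/\tau\rfloor$ cells are present.

Over the time interval $[0,T]$, let

- $L_T$ be the largest distance of a cell from the origin;
- $V_T$ be the largest speed;
- $K_T$ be the largest number of other cells within distance $R$ of one cell.

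Induction in (1) gives
$$V_T\le\max(V_0,\mu K_T). \tag{3}$$
The letters $c,C$ denote positive constants independent of time.

## 3 Results and Discussions

### 3.1 Speed and crowding limit the reach

**Theorem 1.** *Consider any trajectory of (1), with $N$ cells present at time $T$. Put $\ell=R+2(1+1/\gamma)V_T$. Then*
$$L_T\le L_0+\{N\ell^2(36\mu(T+9)+6\ell)\}^{1/3}, \tag{4}$$
$$L_T\le L_0+2\{\mu\ell K_T(T+\log N)\log N\}^{1/2}, \tag{5}$$
$$\frac R2\Big(\sqrt{\frac{N}{K_T+1}}-1\Big)\le L_T\le L_0+\frac{N\ell}2. \tag{6}$$

Together with (3), this has the following consequences for all $f$ and $f_p$.

1. Under constant supply, $K_T=T^{o(1)}$ implies $L_T=T^{1/2+o(1)}$.
2. Under constant supply, $V_T=T^{o(1)}$ implies $L_T\le T^{2/3+o(1)}$.
3. Under constant supply with bounded speeds, $L_T\ge T^\alpha$ with $\alpha>1/2$ forces $K_T\ge cT^{2\alpha-1}/\log T$ for large $T$.
4. A fixed number of cells stays in a bounded region forever. Any growth exponent fitted without supply, as in the random-distribution setting of [1], therefore describes a transient.

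The proof reduces the planar dynamics to a problem on a line. Call real sequences $z_1^t,\dots,z_N^t$, $0\le t\le T$, a **$(\mu,\ell)$-motion** if
$$z_i^{t+1}-z_i^t=\sum_jg_{ij}^t,\qquad g_{ij}^t=-g_{ji}^t,\qquad |g_{ij}^t|\le\mu,$$
and $g_{ij}^t=0$ unless $|z_i^{t+1}-z_j^{t+1}|\le\ell$. Define
$$u^t(s)=\sum_i(z_i^t-s)_+,\qquad \Delta_hu(s)=u(s+h)-2u(s)+u(s-h).$$

**Lemma 2.** *Let $P$ count the pairs with $z_j^{t+1}\le s<z_i^{t+1}\le z_j^{t+1}+\ell$. Then*
$$u^{t+1}(s)-u^t(s)\le\mu P.$$
*If $h\ge\ell$ and $P\ge1$, then $\Delta_hu^{t+1}(s)\ge2h-\ell$. If $h=3\ell/2$, then*
$$P\le\frac{(\Delta_hu^{t+1}(s))^2}{3\ell^2}.$$

*Proof.* By convexity, the increment of $u(s)$ is at most the sum of $z_i^{t+1}-z_i^t$ over the points with $z_i^{t+1}>s$. Exchanges among these points cancel, leaving at most $\mu P$.

Next, $\Delta_hu^{t+1}(s)=\sum_i(h-|z_i^{t+1}-s|)_+$. Split this sum as $A_++A_-$ according to whether $z_i^{t+1}>s$. A counted pair lies at distances $p,q$ from $s$ with $p+q\le\ell$. It contributes at least $2h-\ell$ to the sum, and $(h-p)(h-q)\ge h(h-\ell)$. Hence $Ph(h-\ell)\le A_+A_-\le(A_++A_-)^2/4$. ∎

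**Lemma 3.** *Suppose all $z_i^0\le s_0$, and put $w_0=\ell^2\{\tfrac{1000}{3}\mu(T+9)+51\ell\}$. For all $i$ and $t\le T$:*

- *(a) $z_i^t\le s_0+(27Nw_0/256)^{1/3}$.*
- *(b) $z_i^t\le s_0+N\ell/2$.*
- *(c) If $u^t(s_0)\le A$ for all $t\le T$, then $z_i^t\le s_0+3\ell/2+(Aw_0)^{1/4}$.*
- *(d) If always $\sum_j|g_{ij}^t|\le\mu K$, then $z_i^t\le s_0+2\{\mu\ell K(T+\log N)\log N\}^{1/2}$.*

*Proof.* We compare $u^t$ with a barrier $U^t$ that is nondecreasing in $t$. Suppose $u^t\le U^t$, but $u^{t+1}-U^{t+1}$ has a positive maximum at $s$. Lemma 2 then gives
$$\mu P>U^{t+1}(s)-U^t(s)\ge0,\qquad \Delta_hu^{t+1}(s)\le\Delta_hU^{t+1}(s). \tag{7}$$
In particular $P\ge1$.

(a) Set $h=3\ell/2$, $\beta=1000\mu\ell^2/3$ and $w_t=w_0-\beta t$. Take
$$U^t(s)=x^4/w_t,\qquad x=(s_1-s)_+ .$$
This is modelled on a separable solution of the porous medium equation [13]. Since $w_{t+1}\ge51\ell^3$,
$$\Delta_hU^{t+1}\le\frac{12h^2x^2+2h^4}{w_{t+1}}\le\frac{27\ell^2x^2}{w_{t+1}}+\frac\ell5 .$$
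Under (7), the left side is at least $2\ell$. So $\ell/5$ is at most one tenth of it, and $\Delta_hU^{t+1}\le30\ell^2x^2/w_{t+1}$. Using $w_{t+1}\ge9\beta$, we obtain
$$\mu P\le\frac{300\mu\ell^2x^4}{w_{t+1}^2}\le\frac{\beta x^4}{w_tw_{t+1}}=U^{t+1}(s)-U^t(s),$$
contradicting (7).

Initially $u^0(s)\le N(s_0-s)_+$. This is at most $U^0(s)$ when $(s_1-s_0)^3=27Nw_0/256$. Thus $u^t(s_1)=0$ for all $t$.

(b) Take $h=\ell$ and $U=k(s_1-s)_+^2$, with $k<1/(2\ell)$ and $s_1=s_0+N/(4k)$. Then $u^0\le U$ and $\Delta_hU<\ell$, which excludes (7). Let $k\uparrow1/(2\ell)$.

(c) Use the barrier of (a) on $[s_0,\infty)$, with $s_1=s_0+h+(Aw_0)^{1/4}$. On $[s_0,s_0+h]$ we have $u^t\le A\le U^t$. Any positive maximum therefore lies beyond $s_0+h$, where the same contradiction applies.

(d) We may assume $N\ge2$ and $K>0$. Let $S^t=\sum_ie^{\lambda z_i^t}$. Convexity, antisymmetry and $|e^x-e^y|\le|x-y|(e^x+e^y)/2$ give
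$$S^{t+1}-S^t\le qS^{t+1},\qquad q=\lambda^2\mu\ell K/2 .$$
Choose $\lambda>0$ so that $2q=\log N/(T+\log N)$. Then $q\le1/2$, and $S^t\le e^{2qT}S^0\le N^2e^{\lambda s_0}$. Take logarithms. ∎

*Proof of Theorem 1.* Put $\mathbf z_i=\mathbf r_i+\mathbf v_i/\gamma$. Before a cell enters, keep $\mathbf z_i$ at its entry value and let it exert no force. From (1),
$$\mathbf z_i^{t+1}=\mathbf z_i^t+\frac1\gamma\sum_j\mathbf F_{ij}^t,\qquad \mathbf r_i^{t+1}=(1-\gamma)\mathbf r_i^t+\gamma\mathbf z_i^t. \tag{8}$$
Also $\mathbf z_i^{t+1}=\mathbf r_i^t+\mathbf v_i^t+\mathbf v_i^{t+1}/\gamma$. Hence cells interacting at time $t$ satisfy $|\mathbf z_i^{t+1}-\mathbf z_j^{t+1}|\le\ell$.

Every projection of the $\mathbf z_i$ onto a unit vector is therefore a $(\mu,\ell)$-motion. Lemma 3(a), (d) and (b) give the three upper bounds for $|\mathbf z_i^t|$. The second identity in (8) transfers them to $|\mathbf r_i^t|$.

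Finally, the $N$ discs of radius $R/2$ about the cells lie in a disc of radius $L_T+R/2$. They cover no point more than $K_T+1$ times. Comparing areas gives the lower bound. ∎

### 3.2 A self-similar front bounds every overdamped pattern

We need a self-similar solution of $\rho_t=\kappa(\rho^2)_{xx}$ with a point source. Such solutions are classical [14]. A short construction gives the estimates used below.

**Lemma 4.** *There is a Lipschitz function $\varphi$ on $[0,1]$ with $y/4\le\varphi(y)\le y/3$ and*
$$\varphi'=\frac{1-y}3+\frac{\Phi}{2\varphi},\qquad\Phi(y)=\int_0^y\varphi. \tag{9}$$
*It satisfies $3/16\le\varphi'\le1/3$, and $c_*:=1/(2\Phi(1))$ lies in $[3,144/41]$.*

*Proof.* For continuous $\varphi$ between $y/4$ and $y/3$, the right side of (9) lies in $[1/3-7y/48,\,1/3]$. Its integral from $0$ lies in $[y/3-7y^2/96,\,y/3]$, hence again between $y/4$ and $y/3$. This defines a continuous self-map of a closed convex subset of $C[0,1]$ with equicontinuous image. Schauder's theorem gives a fixed point. One more integration gives $41/288\le\Phi(1)\le1/6$. ∎

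Fix such a $\varphi$. For $\kappa>0$ define
$$\Lambda_\kappa(t)=\Big(\frac{c_*\kappa t^2}{\tau}\Big)^{1/3},\qquad
\rho(x,t)=\frac{\Lambda_\kappa^2}{\kappa t}\,\varphi\Big(1-\frac{|x|}{\Lambda_\kappa}\Big),$$
with $\rho=0$ for $|x|\ge\Lambda_\kappa$. For $0\le x\le\Lambda_\kappa$, the mass to the right of $x$ is $M=(c_*t/\tau)\Phi(1-x/\Lambda_\kappa)$. Hence the total mass is $t/\tau$, and (9) gives
$$M_t=-2\kappa\rho\rho_x\quad(x>0),\qquad \rho=O(t^{1/3}),\qquad \rho_x=O(t^{-1/3}). \tag{10}$$
Our reference length is
$$\Lambda(t)=\Big(\frac{c_*\mu R^2t^2}{2\tau}\Big)^{1/3}.$$

**Theorem 2.** *Every overdamped motion with constant supply satisfies*
$$L_T\le\tfrac32\Lambda(T)+O(T^{1/2}).$$
*The error constant depends only on $\mu,R,\tau,L_0$.*

*Proof.* Project the motion onto any unit vector and sample it at intervals $\varepsilon$. With $N$ cells the speeds are at most $\mu N$, so the result is a $(\mu\varepsilon,R+2\varepsilon\mu N)$-motion. Let $u(s,t)=\sum_i(z_i(t)-s)_+$, summed over the cells present. Letting $\varepsilon\to0$ in Lemma 3(c) gives, for $s_0\ge L_0$ and large $T$,
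$$\sup_{t\le T}u(s_0,t)\le A\quad\Longrightarrow\quad \sup_{i,\;t\le T}z_i(t)\le s_0+C+C(AT)^{1/4}. \tag{11}$$

Take $\kappa=27\mu R^2/16$, so that $\Lambda_\kappa=\frac32\Lambda$. Put
$$U(s,t)=\int(x-s)_+\rho(x,t)\,dx+(N_t-t/\tau)(-s)_+ .$$
By (10) and symmetry, $U_t=\kappa\rho^2$ between entries. At an entry, $U$ increases by $(-s)_+$. Since $N_t\le t/\tau$,
$$\Delta_hU(s,t)\le h^2\big(\rho(s,t)+h\|\rho_x\|_\infty\big).$$

Let $H(t)=\max_s(u-U)$ for $t\ge\tau$. The maximum exists because $u-U$ is constant for large positive $s$ and for large negative $s$. On an interval $[t,t+\varepsilon]$ without an entry, apply Lemma 2 at a maximizer for time $t+\varepsilon$. With $h=3R/2+O(\varepsilon)$, it gives
$$H(t+\varepsilon)-H(t)\le\varepsilon\kappa\{(\rho+h\|\rho_x\|_\infty)^2-\rho^2\}+O(\varepsilon^2)\le C\varepsilon+O(\varepsilon^2).$$
The last step uses (10), and the $O(\varepsilon^2)$ term is uniform on bounded time intervals. At an entry, $H$ increases by at most $L_0$. Thus $H(t)=O(t)$.

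For $s_0=\Lambda_\kappa(T)$ we have $U(s_0,t)=0$ for all $t\le T$. Apply (11) with $A=CT$. The direction of projection was arbitrary. ∎

### 3.3 A straight chain attains the exponent 2/3

Assume $R_a<2a$ and $f_a\le f_r$, as in [1]. Place all centres and velocities on the $x$-axis, with all $\psi_i=0$. Two distinct centres closer than $2a$ give a collision, so attraction never acts. The rotation terms for $\theta_k$ and $-\theta_k$ cancel. This class of configurations is therefore invariant for every $f_p$.

For ordered centres $x_1<\dots<x_n$, the overdamped equation is
$$\dot x_k=\mu\Big(\sum_{i<k}\lambda_{ik}-\sum_{j>k}\lambda_{kj}\Big). \tag{12}$$
Here $\lambda_{ij}=1$ if $x_j-x_i<2a$, $\lambda_{ij}=0$ if $x_j-x_i>2a$, and $\lambda_{ij}\in[0,1]$ at equality. We call a solution with constant supply a **straight chain**. The entry points are arbitrary in $[-L_0,L_0]$, except that they avoid the centres already present.

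**Theorem 3.** *The straight chain exists, is determined by its entry points, and satisfies*
$$L_T=\Lambda(T)+O(T^{5/8}),\qquad \Lambda(T)=\Big(\frac{2c_*f_r}{(1-f)\gamma\tau}\Big)^{1/3}T^{2/3}.$$

In particular, $c_*$ does not depend on the choice of $\varphi$. Oblateness enters through the factor $(1-f)^{-1/3}$. By Theorem 2, no rotation rule can asymptotically outgrow the chain by more than 50%.

*Proof.* Choose units with $2a=\mu=1$, and use $\rho$ with $\kappa=1/2$.

**Existence.** Equation (12) is $\dot x\in-\partial E(x)$ for the convex function
$$E(x)=\sum_{i<j}(1-x_j+x_i)_+\qquad(x\in\mathbb R^n).$$
The subgradient flow of a convex Lipschitz function has a unique global Lipschitz solution [15]. We must check that it preserves strict order between entries.

Let $g>0$ be the smallest initial gap, and put $p_k=(g-x_{k+1}+x_k)_+$. Then
$$\frac12\frac d{dt}\sum_kp_k^2=-\sum_{i<j<n}(p_j-p_i)(\lambda_{i+1,j+1}-\lambda_{ij})-\sum_{k<n}p_k(\lambda_{1,k+1}+\lambda_{kn}).$$
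If $p_j>p_i$, then $x_{j+1}-x_{i+1}<x_j-x_i$, so $\lambda_{i+1,j+1}\ge\lambda_{ij}$. The opposite case is symmetric. The derivative is thus nonpositive, and no gap falls below $g$.

**Comparison with the profile.** We use a variational inequality, in the spirit of [10]. For $n\tau\le t<(n+1)\tau$, choose $\eta(t)\ge0$ so that $\nu=\rho\mathbf 1_{|x|\ge\eta}$ has mass $n$. The removed mass is at most one. Since $\rho\ge ct^{1/3}$ on $|x|\le\Lambda/2$, we have $\eta=O(1)$.

Let $X(m)$ and $Q(m)$, $0<m<n$, be the increasing quantile functions of the cells and of $\nu$. Thus $X=x_k$ on $(k-1,k)$. By (10), $Q_t=v:=-\rho_x(Q,t)$. Put $W^2=\int_0^n(X-Q)^2\,dm$. Then
$$\tfrac12(W^2)'=\int\dot X(X-Q)\,dm-\int vX\,dm+\int vQ\,dm. \tag{13}$$

For the first term, let $\sigma(x)=\sum_i\mathbf 1_{|x-x_i|\le1/2}$, so that $E(x)=\frac12\int\sigma^2-n/2$. Put $q^\theta_k=Q(k-\theta)$ for $0<\theta<1$. Convexity gives $\dot x\cdot(x-q^\theta)\le E(q^\theta)-E(x)$. Since $Q$ is increasing, comparison of a sum with an integral gives
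$$\int_0^1E(q^\theta)\,d\theta\le\iint_{m<m'}(1-Q(m')+Q(m))_+\,dm\,dm'=\frac12\int(\nu*\mathbf 1_{[-1/2,1/2]})^2\le\frac12\int\nu^2 .$$
Averaging over $\theta$, we obtain
$$\int\dot X(X-Q)\,dm\le\frac12\int\nu^2-\frac12\int\sigma^2+\frac n2. \tag{14}$$

For the second term, put $p(m)=\rho(Q(m),t)^2/2$. This function is Lipschitz, including at $m=n/2$ by symmetry. It vanishes at $0$ and $n$, and $p'=-v$. Let $S$ and $\widetilde X$ be the distribution and quantile functions of $\sigma$. Integration by parts and the inequality $p+\sigma^2/2\ge\sqrt{2p}\,\sigma$ give
$$\int v\widetilde X\,dm=\int p(S(x))\,dx\ge\int_0^n\sqrt{2p}\,dm-\frac12\int\sigma^2 .$$
Now $\int_0^n\sqrt{2p}\,dm=\int\nu^2$. Moreover $|X-\widetilde X|\le1/2$ and $\int|v|\,dm=O(t^{2/3})$. Hence
$$\int vX\,dm\ge\int\nu^2-\frac12\int\sigma^2-O(t^{2/3}). \tag{15}$$

For the third term, integration by parts gives
$$\int vQ\,dm=-\int_{|x|>\eta}x\rho\rho_x\,dx=\frac12\int\nu^2+\eta\rho(\eta,t)^2. \tag{16}$$

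Inserting (14)–(16) into (13), the integrals cancel and $(W^2)'\le Ct$. At an entry, match the new cell with the unit mass restored on $[-\eta,\eta]$. The increasing matching minimizes quadratic cost, so $W^2$ increases by at most $(L_0+\eta)^2=O(1)$. Therefore $W=O(t)$. By the Cauchy–Schwarz inequality, uniformly in $s$,
$$\Big|\sum_i(x_i-s)_+-\int(x-s)_+\nu\,dx\Big|\le\sqrt n\,W=O(t^{3/2}). \tag{17}$$

**Location of the tip.** At time $T$ and $s=\Lambda(T)-d$, with $0<d<\Lambda(T)/2$, the integral in (17) is at least $cT^{-1/3}d^3$. It exceeds the error when $d=CT^{11/18}$. Thus some cell lies beyond $\Lambda(T)-CT^{11/18}$.

For $s=\Lambda(T)$, the integral vanishes at all times $t\le T$. Then (11), with $A=CT^{3/2}$, places every cell below $\Lambda(T)+O(T^{5/8})$. The left tip is treated in the same way. Since $11/18<5/8$, the theorem follows. ∎

The chain is also a limit of the original dynamics.

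**Proposition 5.** *Fix $n$, $\gamma$, and a straight chain with $\mu=1$, supply period $\tau_0$ and entry points $\zeta_k$. In (1), supply the $k$-th cell at the origin at step $k\tau$, with inclination $0$ and velocity $(\gamma\zeta_k,0)$. Let $f_a\le f_r=\gamma\tau_0/\tau$. As $\tau\to\infty$, the positions at step $T=\lfloor(n+\frac12)\tau\rfloor$ converge to those of the chain at time $(n+\frac12)\tau_0$.*

*Proof.* In (1) we have $\mu=\tau_0/\tau\to0$. Use the slow time $s=\mu t$, and interpolate the variables $z$ of (8) linearly. The $k$-th cell enters with $z=\zeta_k$.

Within $O(\log\tau)$ steps after an entry, all velocities become $O(\mu)$. During these steps $z$ changes by $o(1)$. From then until the next entry, $|z-r|=O(\mu)$, where $r$ denotes the positions at the current step.

Let $x(s)$ be the chain and $E(x)=\sum_{i<j}(2a-x_j+x_i)_+$. As long as $r$ has the same strict order as $x$, we have $\dot z\in-\partial E(r)$. Monotonicity of $\partial E$ then gives
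$$\frac12\frac d{ds}|z-x|^2\le(z-r)\cdot(\dot z-\dot x)=O(\mu).$$
The gaps of $x$ have a positive lower bound on the interval considered. Hence, for small $\mu$, the order persists and $|z-x|=o(1)$. Induct over the $n$ entries. ∎

Take the $\zeta_k$ small, then $n$ large, then $\tau$ large. By (3), $\ell$ is arbitrarily close to $R$. By the lower estimate for the tip in Theorem 3, $L_T\ge(1-\varepsilon)\Lambda(T)$ for any prescribed $\varepsilon>0$. The ratio of the right side of (4) to $\Lambda(T)$ approaches $(72/c_*)^{1/3}\le24^{1/3}<3$. So, as a bound uniform in the parameters, (4) is sharp in the discrete model up to a factor less than three.

### 3.4 Weak attraction cannot push the exponent below 1/2

Cells are allowed to overlap, so a packing argument alone gives no unconditional lower bound. We must show that dense clumps cannot persist.

**Theorem 4.** *There is $\varepsilon_0=\varepsilon_0(\delta,R)>0$ with the following property. If $f_a\le\varepsilon_0f_r$, or if attraction never acts, every overdamped motion with constant supply satisfies $L_T\ge cT^{1/2}$ for large $T$.*

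*Proof.* Rescale so that $f_r=\gamma=1$. We use a localized interaction functional, of the kind introduced by Bony in kinetic theory [16].

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to one on the disc of radius $\delta/4$ and supported in the open disc of radius $\delta/2$. For $\xi\in\mathbb R^2$, put
$$\chi_i=\chi(\mathbf r_i-\xi),\qquad n_\xi=\sum_i\chi_i,\qquad G_\xi=\sum_{i,j}\chi_i\chi_j|\mathbf r_i-\mathbf r_j|\le\delta n_\xi^2 .$$
Let $B=\sum_{i<k}|f_{ik}|\,|\mathbf r_i-\mathbf r_k|$. Let $B_\xi$ be the part of this sum in which at least one centre is within $\delta/2$ of $\xi$. For any vectors $\mathbf h_i$, reciprocity gives
$$\sum_i\mathbf h_i\cdot\dot{\mathbf r}_i=\sum_{i<k}f_{ik}(\mathbf h_i-\mathbf h_k)\cdot\mathbf e_{ik}. \tag{18}$$
In particular, $|\dot n_\xi|\le CB_\xi$.

Next,
$$\dot G_\xi=2\sum_j\chi_j\sum_i\big(\chi_i\mathbf e_{ij}+|\mathbf r_i-\mathbf r_j|\nabla\chi_i\big)\cdot\dot{\mathbf r}_i .$$
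Apply (18) for each $j$ with $\chi_j>0$. The term containing $\nabla\chi_i$ is a Lipschitz function of $\mathbf r_i$. Also
$$\chi_i\mathbf e_{ij}-\chi_k\mathbf e_{kj}=\min(\chi_i,\chi_k)(\mathbf e_{ij}-\mathbf e_{kj})+O(|\mathbf r_i-\mathbf r_k|).$$
If the minimum is positive, then $f_{ik}=1$. Hence
$$\dot G_\xi\ge2\sum_j\sum_{i<k}\chi_j\min(\chi_i,\chi_k)(\mathbf e_{ij}-\mathbf e_{kj})\cdot\mathbf e_{ik}-Cn_\xi B_\xi .$$

Each scalar product here is nonnegative. For distinct $i,j,k$, it is the sum of the cosines of the triangle's angles at $i$ and $k$. The three cosines of a triangle, even a degenerate one, sum to at least one. Thus the main term is at least
$$4\sum_{i<j<k}\chi_i\chi_j\chi_k\ge\tfrac23(n_\xi^3-3n_\xi^2).$$
It follows that
$$\frac d{dt}\frac{G_\xi}{1+n_\xi}\ge\frac23(n_\xi^2-4n_\xi)-CB_\xi .$$

An entry lowers $G_\xi/(1+n_\xi)$ by at most $\delta$, and only for $\xi$ in a disc of radius $\delta/2$. Also $\int n_\xi\,d\xi=N_t\int\chi$ and $\int B_\xi\,d\xi\le CB$. Integrating in $\xi$ and $t$ gives
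$$I:=\int_0^T\!\!\int n_\xi^2\,d\xi\,dt\le C_1\int_0^TB\,dt+CT^2, \tag{19}$$
where $C_1$ depends only on $\delta$.

Let $B_-$ be the contribution of attracting pairs to $B$. By (18), $\frac12\frac d{dt}\sum_i|\mathbf r_i|^2=B-2B_-$ between entries. Entries cannot decrease this sum, so
$$\int_0^TB\,dt\le\tfrac12N_TL_T^2+2\int_0^TB_-\,dt. \tag{20}$$

Divide the plane into squares of side $\delta/8$. The number of pairs within distance $R$ is at most a constant times the sum of the squared occupation numbers. On each square, $n_\xi$ is at least its occupation number. Hence
$$B_-\le C_2(\delta,R)\,f_a\int n_\xi^2\,d\xi .$$
If $f_a\le1/(4C_1C_2)$, or if $B_-=0$, then (19) and (20) give $I\le C(TL_T^2+T^2)$.

On the other hand, the Cauchy–Schwarz inequality gives $\int n_\xi^2\,d\xi\ge cN_t^2/(L_T+\delta)^2$, so $I\ge cT^3/(L_T+\delta)^2$. With $Y=(L_T+\delta)^2$, we obtain $T^2\le CY(Y+T)$. Thus $Y\ge cT$. ∎

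By Lemma 1, Theorem 4 applies to the round cells of [1] for every $f_a$ and $f_p$. Every overdamped trajectory of those cells under constant supply therefore satisfies
$$cT^{1/2}\le L_T\le\tfrac32\Lambda(T)+O(T^{1/2}).$$

### 3.5 Reciprocity is essential

The collision rule in [1] is stated for a pair, and we have read it symmetrically. If the sampling test is instead applied to each cell separately, the upper bounds can fail.

Take $f>1/2$, $R_a=1.5a$ and $f_r=f_a$. Let the tip of cell $i$ touch cell $j$ at a non-sampling point near the end of the minor axis of $j$, and push it slightly inside. Since $a+b<1.5a$, the centres can be kept within distance $R_a$. The tip is the only sampling point of either cell inside the other, so neither cell rotates.

Under the one-sided test, $i$ is repelled and $j$ is attracted. Both feel the same force $f_r\mathbf e_{ij}$. Starting from rest, the pair moves rigidly and its speed tends to $f_r/\gamma$, so its reach grows linearly.

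## 4 Concluding Remarks

We have proved restrictions on how oblateness and rotation can affect branch elongation in the model of [1]. In the discrete model, they can change the asymptotic exponent from $1/2$ only by producing polynomial crowding. In the overdamped model, the largest possible exponent is exactly $2/3$. A straight chain attains it with a prefactor proportional to $(1-f)^{-1/3}$, and that prefactor is within a factor $3/2$ of the best possible.

The unconditional long-time laws under constant supply concern the overdamped model. For the discrete model, our bounds involve $V_T$ and $K_T$, which we have not controlled as $T\to\infty$ at fixed parameters. We also do not claim that the chain is stable, or determine which exponent is selected by random supply. Recording $V_T$ and $K_T$ along with $L_T$ in simulations would help to tell whether a fitted exponent above $1/2$ is a transient or reflects a continuing pile-up of cells.
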